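\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{\bf Gelation and growth of clusters for Smoluchowski's coagulation equation with critical homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Smoluchowski's coagulation equation with a kernel $K$ of homogeneity one, possibly multiplied by a slowly growing factor. The kernel is positive near the diagonal, and collisions between clusters of very different sizes are weak. We prove that a weak solution conserves its mass if and only if
$$
\int_1^\infty\frac{dx}{\sqrt{xK(x,x)}}=\infty .
$$
For homogeneous kernels we show that the logarithm of the mean cluster size is of exact order $\sqrt t$, the order predicted by van Dongen and Ernst in 1988. We also show that no rescaling of sizes produces a nonzero limit profile. The equation has no comparison principle. We recover one through a one-sided Harnack inequality, and then compare the tail of the mass distribution with traveling waves and sandpiles of a Hamilton--Jacobi equation.
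\end{abstract}

\section{Introduction and main results}

This paper is concerned with the coagulation equation
\begin{equation}\label{eq}
\partial_tf(t,x)=\frac12\int_0^xK(y,x-y)f(t,y)f(t,x-y)\,dy-f(t,x)\int_0^\infty K(x,y)f(t,y)\,dy
\end{equation}
for $t>0$ and $x>0$. Here $f\ge0$ is the concentration of clusters of size $x$, and the symmetric kernel $K\ge0$ is the rate at which two clusters merge. We write $m_j(t)=\int x^jf(t,x)\,dx$. Each collision preserves mass, yet the total mass $m_1$ may decrease by escaping to infinite size. This is called \emph{gelation}. Our aim is to decide when it occurs for kernels near the critical homogeneity, and to find how fast clusters grow when it does not.

For the usual kernels, homogeneous of degree $\lambda$, three ranges are distinguished; see \cite{BLL,Le03} for general accounts.

\smallskip
\noindent (i) If $\lambda<1$, mass is conserved. Self-similar solutions with typical size $t^{1/(1-\lambda)}$ exist for large classes of kernels \cite{EMR,FL}.

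\smallskip
\noindent (ii) If $\lambda>1$ and $K$ does not vanish on the diagonal, gelation occurs \cite{Je,EMP,AIM,Fo}.

\smallskip
\noindent (iii) If $\lambda=1$, mass is conserved \cite{BC}, and the dynamics depends on the behaviour of $K(x,1)$ as $x\to0$. For $K=x+y$, sizes grow exponentially and self-similarly \cite{MP}. If instead $K(x,1)=O(x^\mu)$ with $\mu>0$, as for $K=\sqrt{xy}$, van Dongen and Ernst \cite{vDE} argued that the logarithm of the mean size grows like $\sqrt t$. Herrmann, Niethammer and Vel\'azquez \cite{HNV} formally related this case to the Burgers equation in the variable $\log x$, and found instabilities and oscillations. Self-similar solutions of infinite mass are constructed in \cite{BNV}.

\smallskip
We study the second family in (iii), together with its logarithmic perturbations, among which lies the threshold for gelation.

\subsection{Kernels, solutions and known bounds}

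Throughout, $K$ is measurable and symmetric. We assume that there are constants $\mu\in(0,1/2]$, $\kappa\ge1$, $r>1$ and a continuous function $k$ such that
\begin{align}
&1\le k(x)\le k(y)\le\kappa\,(y/x)^\mu k(x) &&\text{for }0<x\le y,\label{K0}\\
&K(x,y)\le\kappa\,k(x)\,x^\mu y^{1-\mu} &&\text{for }0<x\le y,\label{K1}\\
&K(x,y)\ge\kappa^{-1}k(x)\,x &&\text{for }0<x\le y\le rx.\label{K2}
\end{align}
Every continuous kernel of homogeneity one with $K(1,1)>0$ and $K(x,1)=O(x^\mu)$ as $x\to0$ satisfies these conditions with $k\equiv1$. So does
\begin{equation}\label{model}
K(x,y)=\sqrt{xy}\,\big(\log(e+x)\log(e+y)\big)^\alpha,\qquad\alpha\ge0,
\end{equation}
with $k(x)=\log^{2\alpha}(e+x)$ and $\mu=1/4$.

Put $D\varphi(y,z)=\varphi(y+z)-\varphi(y)-\varphi(z)$. A \emph{weak solution} is a measurable family $(f_t)_{t\ge0}$ of nonnegative measures on $(0,\infty)$, with $\sup_tm_1(t)<\infty$, such that
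\begin{equation}\label{weak}
\int\varphi\,df_t=\int\varphi\,df_0+\frac12\int_0^t\!\!\iint K(y,z)\,D\varphi(y,z)\,f_s(dy)f_s(dz)\,ds
\end{equation}
for all $t\ge0$ and every compactly supported Lipschitz function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$. By \eqref{K1}, $|K\,D\varphi|\le C_\varphi\,yz$, so the integrals converge. The discrete equation is a special case. Solutions exist if $K$ is continuous and $m_0(0)+m_1(0)<\infty$ \cite{No}. Our results apply to every weak solution.

Replacing $f_t$ by $\varrho^{-1}f_{t/\varrho}$, where $\varrho=m_1(0)>0$, we always assume that
$$
m_1(0)=1 .
$$
The constants $c$, $C$, $c_i$, $C_i$ are positive and depend only on $\kappa,\mu,r$.

For the kernel \eqref{model}, gelation is known when $\alpha>1$ \cite{EMP,La15,Fo}. In the other direction, the usual second moment estimate reads $m_2'\le C_\alpha m_2\log^{2\alpha}(e+m_2)$. It excludes gelation only for $\alpha\le1/2$, and for $\alpha=0$ it gives an exponential bound on $m_2$.

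The closest earlier work is that of Fournier \cite{Fo}. Building on \cite{EMP,AIM}, he gives a sufficient condition for gelation in terms of the kernel near the diagonal, and shows that the critical power of the logarithm depends on the shape of the kernel. Sharp results are available for the diagonal kernel, where only equal sizes merge and \eqref{eq} reduces to triangular systems of ordinary differential equations \cite{BP,BK,LNV}. To our knowledge, both the range $1/2<\alpha\le1$ and the $\sqrt t$ law have remained open outside this diagonal setting.

\subsection{Main results}

\noindent\textbf{Gelation.} The first result locates the threshold exactly.

\begin{theorem}\label{th1}
Assume \eqref{K0}--\eqref{K2} and let $f$ be a weak solution. Then $m_1(t)=1$ for all $t\ge0$ if and only if
\begin{equation}\label{crit}
\int_1^\infty\frac{dx}{\sqrt{xK(x,x)}}=\infty .
\end{equation}
\end{theorem}

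Thus \eqref{model} conserves mass exactly when $\alpha\le1$. The kernel $\min(x,y)\log^\alpha(e+\min(x,y))$, $\alpha\ge0$, does so exactly when $\alpha\le2$. The new assertion is that \eqref{crit} prevents gelation. The converse is essentially contained in \cite{EMP,Fo}, and we obtain it again along the way.

\medskip
\noindent\textbf{Propagation of the mass.} Sizes are best measured by
\begin{equation}\label{zeta}
\zeta(x):=\int_1^x\frac{dy}{y\sqrt{k(y)}} .
\end{equation}
Since $K(x,x)$ is comparable to $xk(x)$, condition \eqref{crit} means that $\zeta(\infty)=\infty$.

\begin{theorem}\label{th2}
Assume \eqref{K0}--\eqref{K2} and \eqref{crit}. There are $c_1,c_2>0$ such that, for every weak solution and every $z>0$,
\begin{align*}
\liminf_{t\to\infty}\int_{\{\zeta(x)\ge z\sqrt t\}}x\,f_t(dx)&\ge(1-c_1z^2)_+ ,\\
\limsup_{t\to\infty}\int_{\{\zeta(x)\ge z\sqrt t\}}x\,f_t(dx)&\le(1-c_2z^2)_+ .
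\end{align*}
If moreover $k\equiv1$ and $m_2(0)<\infty$, then the mean size $m_2/m_1=m_2$ satisfies
\begin{equation}\label{mean}
e^{c\sqrt t}\le m_2(t)\le e^{C\sqrt t}\qquad\text{for all large }t .
\end{equation}
\end{theorem}

For \eqref{model}, the median $s(t)$ of the mass distribution therefore satisfies $\log s(t)\asymp t^{1/(2-2\alpha)}$ if $\alpha<1$, and $\log\log s(t)\asymp\sqrt t$ if $\alpha=1$.

We do not identify an exact constant in \eqref{mean}. Under our assumptions there is in general no limit profile independent of the initial datum; see Remark~\ref{rem}.

\medskip
\noindent\textbf{Absence of dynamical scaling.} The mass cannot concentrate around any typical size.

\begin{theorem}\label{th3}
Assume \eqref{K0}--\eqref{K2}. There is $\sigma=\sigma(\kappa,\mu,r)>0$ such that every weak solution satisfies
$$
\sup_{x>0}\int_{[x,2x]}y\,f_t(dy)\le C\,t^{-\sigma},\qquad t\ge1 .
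$$
\end{theorem}

Hence $s(t)^2f(t,s(t)\,\cdot)$ tends to zero vaguely on $(0,\infty)$, whatever the function $s(t)$.

\medskip
\noindent\textbf{Two scalings.} The strategy comes from the work of Iagar, Lauren\c cot and V\'azquez \cite{ILV} on the resonant equation $\partial_tu-\Delta_pu+|\nabla u|^{p-1}=0$. There, a first change of variables allows the front to be located by comparison with traveling waves. A second one reduces the problem to the first order equation $|\nabla W|^{p-1}=W$, whose solution is a sandpile.

Homogeneity one is a resonance of the same kind: dilations of size leave the time scale unchanged, and they become translations in $\log x$. Let $M$ denote the mass above size $x$. On large scales the formal computation of \cite{HNV} suggests
\begin{equation}\label{HJ}
\partial_tM\approx c\,|\partial_\zeta M|^2 .
\end{equation}
This equation has the traveling waves $p\,(cpt-\zeta)_+$ and the sandpiles $W(\zeta)/(c(t_*-t))$, where $|W'|^2=W$. The second scaling, $z=\zeta/\sqrt t$, selects the waves of slope $p\asymp t^{-1/2}$.

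Unlike the equation in \cite{ILV}, \eqref{eq} does not preserve order, because the flux through a given size also depends on the larger clusters. A narrow packet of mass might then travel much faster than \eqref{HJ} permits. The main new ingredient, Proposition~\ref{harnack}, rules this out: the mass just ahead of a given size is controlled by the mass behind it.

The lower inequality in \eqref{HJ} is proved in Section~\ref{s2} and the upper one in Section~\ref{s3}. Theorems~\ref{th1} and~\ref{th2} follow in Section~\ref{s4}, and Theorem~\ref{th3} in Section~\ref{s5}.

\section{Scaling variables I}\label{s2}

Let $\theta(u):=(1-u)_+^2$. For $t\ge0$ and $x>0$ we define
\begin{align*}
M(t,x)&:=1-\int y\,\theta(y/x)\,f_t(dy),\\
A(t,x)&:=k(x)\int y\,\min(y/x,x/y)^\mu\,f_t(dy),\\
B(t,x)&:=k(x)\int y\,(y/x)^\mu\,\theta(y/x)\,f_t(dy).
\end{align*}
The function $M$ is a smoothed version of the mass above $x$, gel included. The quantity $A$ is a collision rate at size $x$, and $B$ is a similar rate which involves only smaller clusters. By \eqref{weak}, $M$ and $B$ are Lipschitz continuous in $t$ for each $x$.

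\subsection{The tail mass: time monotonicity}

\begin{lemma}\label{flux}
For every $x>0$ and almost every $t>0$,
\begin{equation}\label{fl}
0\le k(x)\,\partial_tM\le24\kappa\,AB,\qquad\partial_tB\ge-24\kappa\,AB .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_\nu(u)=u^{1+\nu}\theta(u)$. We use \eqref{weak} with $\varphi(y)=x\varphi_\nu(y/x)$, taking $\nu=0$ for $M$ and $\nu=\mu$ for $B$. The sign of $\partial_tM$ follows from Lemma~\ref{elem}(b) in the Appendix.

Let $z\le y$, and put $v=z/x$ and $u=y/x$. If $z\ge x$, then $D\varphi(y,z)=0$. Otherwise $k(z)\le k(x)$, and \eqref{K1} and Lemma~\ref{elem}(a) give
\begin{align*}
-K(y,z)\,D\varphi(y,z)&\le24\kappa\,k(x)\,x^2\,v^{1+\mu}\theta(v)\,u^{1-\mu}\min(u,1)\\
&\le24\kappa\,k(x)\,\big[z\,v^\mu\theta(v)\big]\big[y\min(u,1/u)^\mu\big].
\end{align*}
The last step uses $\mu\le1/2$. Integration in $y$ and $z$ yields \eqref{fl}.
\end{proof}

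Thus $M$ is nondecreasing in $t$ and nonincreasing in $x$, with $M(t,0^+)=1$ and $M(t,\infty)=1-m_1(t)$. Since $M(0,\cdot)\ge0$, we obtain
$$
m_1\le1,\qquad0\le M\le1,\qquad A(t,x)\le k(x).
$$
Also $M$ is $C^1$ in $x$ and locally Lipschitz in $(t,x)$. The sharp tail $\cT(t,x):=\int_{[x,\infty)}y\,f_t(dy)$ satisfies, for $R\ge1$,
\begin{equation}\label{tail}
\cT(t,x)\le M(t,x),\qquad M(t,Rx)\le\cT(t,x)+2/R\quad\text{if }m_1(t)=1 ,
\end{equation}
because $1-\theta(u)\le2u$.

Finally, $B$ is bounded by a backward difference of $M$. The function $\theta$ is nonincreasing, and $\theta(ue^s)=0$ for $s\ge\log(1/u)$. Hence
$$
\int_0^\infty\big(\theta(u)-\theta(ue^s)\big)\,\mu e^{-\mu s}\,ds\ge u^\mu\theta(u),
$$
and therefore
\begin{equation}\label{upwind}
B(t,x)\le k(x)\int_0^\infty\big(M(t,xe^{-s})-M(t,x)\big)\,\mu e^{-\mu s}\,ds .
\end{equation}

\subsection{The lower Hamilton--Jacobi inequality}

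\begin{lemma}\label{lower}
There is $C_1\ge1$ such that, for $0\le s<t$ and $x,x'>0$,
\begin{equation}\label{HL}
M(t,x')\ge M(s,x)-C_1\frac{(\zeta(x')-\zeta(x))^2}{t-s}.
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge0$, let $I_j=(xr^{-j-1},xr^{-j}]$ and $n_j=\int_{I_j}y\,(1-y/x)\,f_t(dy)$. We apply Lemma~\ref{elem}(b) and keep only the pairs which lie in the same $I_j$. By \eqref{K2} and \eqref{K0},
$$
\partial_tM\ge\iint K(y,z)\frac{yz}{x}\Big(1-\frac yx\Big)_+\Big(1-\frac zx\Big)_+f_t(dy)f_t(dz)
\ge\frac{k(x)}{\kappa^2}\sum_{j\ge0}r^{-(j+1)(1+\mu)}n_j^2 .
$$
On the other hand,
$$
|x\,\partial_xM|=2\int y\,\frac yx\Big(1-\frac yx\Big)_+f_t(dy)\le2\sum_{j\ge0}r^{-j}n_j .
$$
Since $\sum_jr^{-j(1-\mu)}<\infty$, the Cauchy--Schwarz inequality gives
$$
\partial_tM\ge c\,k(x)|x\,\partial_xM|^2=c\,|\partial_\zeta M|^2\quad\text{a.e.}
$$
By Jensen's inequality, mollifications of $M$ in $(t,\zeta)$ satisfy the same inequality. Along a straight line of velocity $w$ in the $(t,\zeta)$ plane, their derivative is at least $c|\partial_\zeta M|^2+w\,\partial_\zeta M\ge-w^2/(4c)$. We integrate and pass to the limit. The case $s=0$ follows by continuity.
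\end{proof}

As a consequence, the mass ahead of $x$ decays unless it is fed from behind.

\begin{lemma}\label{ahead}
There is $C_2\ge24\kappa$ such that, for $0\le s<t$ and $x>0$,
\begin{equation}\label{ah}
A(t,x)\le C_2\Big(B(t,x)+\int_s^t(AB)(\tau,x)\,d\tau+\frac1{t-s}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $\ell>0$ we have $0\le\zeta(xe^\ell)-\zeta(x)\le\ell/\sqrt{k(x)}$. By \eqref{HL} and \eqref{fl},
\begin{align*}
k(x)\int y\,\big(\theta(e^{-\ell}y/x)-\theta(y/x)\big)f_t(dy)&=k(x)\big(M(t,x)-M(t,xe^\ell)\big)\\
&\le24\kappa\int_s^t(AB)(\tau,x)\,d\tau+\frac{C_1\ell^2}{t-s}.
\end{align*}
We integrate this against $\mu e^{-\mu\ell}d\ell$. The integrand on the left is nonnegative. If $u=y/x\ge1/2$ and $e^\ell\ge4u$, then $\theta(e^{-\ell}u)-\theta(u)\ge5/16$. After the integration in $\ell$, such a size $y$ therefore has weight at least $\frac5{16}(4u)^{-\mu}\ge\frac5{32}u^{-\mu}$. This bounds the contribution of $\{y\ge x/2\}$ to $A$. The contribution of $\{y<x/2\}$ is at most $4B$, since $\theta\ge1/4$ on $[0,1/2]$.
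\end{proof}

\section{A one-sided Harnack inequality}\label{s3}

\begin{proposition}\label{harnack}
There is $\Lambda=\Lambda(\kappa,\mu,r)\ge1$ such that
$$
A(t,x)\le\Lambda\Big(B(t,x)+\frac1t\Big),\qquad t>0,\ x>0 .
$$
\end{proposition}

We shall show that any violation produces one at least twice as large, at a smaller size and no later in time. Selection arguments of this type are common in blow-up theory; see for instance \cite{PQS}.

We first compare different sizes. Let $S\ge2$, $R=S^{1/\mu}$ and $x'=x/R$. At any fixed time,
\begin{equation}\label{shift}
A(x')\ge\frac{A(x)}{\kappa S^2},\qquad B(x')\le S\,B(x),\qquad A(x')\le\frac2S\,A(x)+4S\,B(x).
\end{equation}
To see this, note that $k(x)/(\kappa S)\le k(x')\le k(x)$ by \eqref{K0}, and let $a(u)=\min(u,1/u)^\mu$. The first two bounds follow from $a(Ru)\ge a(u)/S$ and $\theta(Ru)\le\theta(u)$. For the third, we have
$$
a(Ru)=u^{-\mu}/S\le2a(u)/S\quad\text{if }u\ge1/2,\qquad a(Ru)\le Su^\mu\le4Su^\mu\theta(u)\quad\text{if }u\le1/2 .
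$$

\begin{proof}[Proof of Proposition~\ref{harnack}]
Fix $S\ge2$ so large that
\begin{equation}\label{S}
\frac{e^{S/(2C_2)-1}}{2\kappa S^2}\ge2Q,\qquad\text{where }Q:=e^{6C_2}S ,
\end{equation}
and put $\Lambda:=2C_2(1+S)e^{C_2S}$. Call a point $(t,x)$ with $t>0$ \emph{bad} if $A(t,x)\ge\Lambda(B(t,x)+1/t)$.

Suppose that $(t_0,x_0)$ is bad, and write $A_0=A(t_0,x_0)>0$ and $B_0=B(t_0,x_0)$. We shall use the following consequence of \eqref{fl} and Gronwall's lemma:
\begin{equation}\label{surv}
B(s,x)\le B(t_0,x)\exp\Big(C_2\int_s^{t_0}A(\tau,x)\,d\tau\Big),\qquad0\le s\le t_0,\ x>0 .
\end{equation}

\noindent\textbf{Step 1. A short time interval.} Suppose that $s\in[0,t_0)$ satisfies $\int_s^{t_0}A(\tau,x_0)\,d\tau\le S$. By \eqref{surv},
\begin{equation}\label{Bsmall}
B(\tau,x_0)\le e^{C_2S}B_0\le e^{C_2S}A_0/\Lambda,\qquad s\le\tau\le t_0 .
\end{equation}
Inserting this in \eqref{ah} and using the value of $\Lambda$, we find
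\begin{equation}\label{Adecay}
A(t,x_0)\le\frac{A_0}2+\frac{C_2}{t-s},\qquad s<t\le t_0 .
\end{equation}
The choice $t=t_0$ gives
\begin{equation}\label{short}
t_0-s\le\frac{2C_2}{A_0}\le\frac{2C_2t_0}{\Lambda}\le\frac{t_0}2 .
\end{equation}
In particular $s=0$ is impossible, so $\int_0^{t_0}A(\tau,x_0)\,d\tau>S$. Hence there is $s_0\in(0,t_0)$ with
$$
\int_{s_0}^{t_0}A(\tau,x_0)\,d\tau=S ,
$$
and \eqref{Bsmall}--\eqref{short} hold with $s=s_0$.

\medskip
\noindent\textbf{Step 2. The rate $A$ was exponentially larger in the past.} By \eqref{short}, $A_0/2\le C_2/(t-s_0)$ for $t\in(s_0,t_0]$. So \eqref{Adecay} gives $A(t,x_0)\le2C_2/(t-s_0)$ on this interval. Let $A_*=\sup_{[s_0,t_0]}A(\cdot,x_0)$, which is finite and at least $A_0$. Then
$$
S\le\int_0^{2C_2/A_0}\min\Big(A_*,\frac{2C_2}\tau\Big)d\tau=2C_2\Big(1+\log\frac{A_*}{A_0}\Big).
$$
We can therefore choose $t_1\in[s_0,t_0]$ with $A(t_1,x_0)\ge\frac12e^{S/(2C_2)-1}A_0$. Set $x_1=x_0S^{-1/\mu}$. By \eqref{shift} and \eqref{S},
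\begin{equation}\label{Abig}
A(t_1,x_1)\ge2QA_0 .
\end{equation}

\noindent\textbf{Step 3. The rate $B$ at the smaller size was only moderately larger.} The third inequality in \eqref{shift}, together with \eqref{Bsmall} and \eqref{short}, gives
$$
\int_{s_0}^{t_0}A(\tau,x_1)\,d\tau\le2+4S\cdot\frac{e^{C_2S}A_0}{\Lambda}\cdot\frac{2C_2}{A_0}\le6 .
$$
By \eqref{surv} at $x_1$ and the second inequality in \eqref{shift},
\begin{equation}\label{Bmod}
B(t_1,x_1)\le e^{6C_2}B(t_0,x_1)\le QB_0 .
\end{equation}

\noindent\textbf{Step 4. Iteration.} We have $t_1\ge t_0/2$ and $Q\ge1$. Hence \eqref{Abig} and \eqref{Bmod} imply
$$
A(t_1,x_1)\ge2Q\Lambda\Big(B_0+\frac1{t_0}\Big)\ge\Lambda\Big(B(t_1,x_1)+\frac1{t_1}\Big).
$$
Thus $(t_1,x_1)$ is bad, with $x_1<x_0$ and $A(t_1,x_1)\ge2A_0$. Repeating the construction, we obtain bad points $(t_n,x_n)$ with $x_n\le x_0$ and $A(t_n,x_n)\ge2^nA_0$. This contradicts $A(t_n,x_n)\le k(x_n)\le k(x_0)$. So there is no bad point.
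\end{proof}

We can now eliminate the larger clusters from the flux. Put
$$
\eta(t):=\min(t^{-1/2},t^{-1}),\qquad E(t):=\int_0^t\eta(\tau)\,d\tau\le2+\log(1+t).
$$
Proposition~\ref{harnack} and the bound $A\le k$ give $A\le\Lambda(B+\min(k,1/t))$. Since $k\ge1$, we also have $\min(k,1/t)\le\sqrt k\,\eta(t)$. By \eqref{fl}, for every $x$ and almost every $t$,
\begin{equation}\label{upper}
\partial_tM\le C_3\,\frac{B}{\sqrt k}\Big(\frac{B}{\sqrt k}+\eta(t)\Big),\qquad C_3:=24\kappa\Lambda .
\end{equation}
Together with \eqref{upwind}, this is a monotone, nonlocal version of the upper inequality in \eqref{HJ}.

\section{Propagation of the mass}\label{s4}

\subsection{Comparison with traveling waves}

Let $C_4:=16\kappa C_3/\mu^2$.

\begin{lemma}\label{comp}
Let $0\le t_1<t_2$. Let $\phi=\phi(t,\zeta)$ be continuous on $[t_1,t_2]\times\mathbb R$ and $C^1$ for $t>t_1$, with $\phi\to\infty$ as $\zeta\to-\infty$, uniformly in $t$. Assume that, for $t>t_1$, $\zeta\in\mathbb R$ and $\delta\ge0$,
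\begin{gather}
\partial_\zeta\phi<0,\qquad|\partial_\zeta\phi(t,\zeta-\delta)|\le e^{\mu\delta/4}|\partial_\zeta\phi(t,\zeta)|,\label{b1}\\
\partial_t\phi>C_4\,|\partial_\zeta\phi|\,\big(|\partial_\zeta\phi|+\eta(t)\big).\label{b2}
\end{gather}
Let $x_*>0$. If $M(t_1,x)<\phi(t_1,\zeta(x))$ for all $x\le x_*$, then $M(t,x)<\phi(t,\zeta(x))$ for all $x\le x_*$ and $t\in[t_1,t_2]$.
\end{lemma}

No boundary condition is imposed at $x_*$. In particular, no information on large sizes is needed.

\begin{proof}
We have $M\le1$, and $\zeta(x)\to-\infty$ as $x\to0$. So the subset of $[t_1,t_2]\times(0,x_*]$ on which $M\ge\phi$ is compact. If it is nonempty, choose a point $(t,x)$ in it with $t$ minimal. Then $t>t_1$, and $M(t,\cdot)\le\phi(t,\zeta(\cdot))$ on $(0,x]$, with equality at $x$. By \eqref{upwind} and Fubini's theorem,
$$
B(t,x)\le k(x)\int_0^\infty e^{-\mu s}\,\frac{|\partial_\zeta\phi(t,\zeta(xe^{-s}))|}{\sqrt{k(xe^{-s})}}\,ds .
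$$
From \eqref{K0} we get $\zeta(x)-\zeta(xe^{-s})\le s$ and $k(xe^{-s})\ge\kappa^{-1}e^{-\mu s}k(x)$. Thus \eqref{b1} yields
$$
\frac{B(t,x)}{\sqrt{k(x)}}\le\frac{4\sqrt\kappa}{\mu}\,|\partial_\zeta\phi(t,\zeta(x))| .
$$
For $\tau\in(t_1,t)$ we have $\phi(t,\zeta(x))-\phi(\tau,\zeta(x))\le M(t,x)-M(\tau,x)$. We bound the right-hand side by integrating \eqref{upper}, whose right-hand side is continuous in time. Dividing by $t-\tau$ and letting $\tau\uparrow t$, we obtain
$$
\partial_t\phi\le C_4|\partial_\zeta\phi|\big(|\partial_\zeta\phi|+\eta(t)\big)\quad\text{at }(t,\zeta(x)).
$$
This contradicts \eqref{b2}.
\end{proof}

Our barriers are built from a smoothed positive part,
$$
P(z):=\gamma^{-1}\log(1+e^{\gamma z}),\qquad\gamma:=\mu/8 .
$$
It satisfies
\begin{equation}\label{P}
z_+<P(z)\le z_++\frac1\gamma,\quad P(z)\le\frac{e^{\gamma z}}\gamma,\quad0<P'<1,\quad\frac{P'}P\le\gamma,\quad\frac{P''}{P'}\le\gamma .
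\end{equation}

\begin{lemma}\label{wave}
Let $p>0$, $a\ge0$ and $b\in\mathbb R$. If $M(0,x)<a+pP(b-\zeta(x))$ for all $x>0$, then
$$
M(t,x)<a+pP\big(b+2C_4(pt+E(t))-\zeta(x)\big),\qquad t\ge0,\ x>0 .
$$
\end{lemma}

\begin{proof}
Call the right-hand side $\phi$. It satisfies \eqref{b1} by \eqref{P}. Moreover $0<|\partial_\zeta\phi|<p$ and $\partial_t\phi=2C_4(p+\eta)|\partial_\zeta\phi|$, which gives \eqref{b2}. We apply Lemma~\ref{comp} with $t_1=0$ and arbitrary $t_2$ and $x_*$.
\end{proof}

For any $x_0>0$ we may take $a=M(0,x_0)$ and $b=\zeta(x_0)+1/p$. Indeed, $M(0,x)\le a$ for $x\ge x_0$, while $pP(b-\zeta(x))>1$ for $x\le x_0$. Hence, for all $p,t,x,x_0>0$,
\begin{equation}\label{front}
M(t,x)\le M(0,x_0)+pP\Big(\zeta(x_0)+\frac1p+2C_4(pt+E(t))-\zeta(x)\Big).
\end{equation}

\subsection{Proof of Theorem~\ref{th1}}

Assume that $\zeta(\infty)=\infty$. We fix $t$, take $p=1$ in \eqref{front} and let $x\to\infty$. Since $P(-\infty)=0$,
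$$
0\le1-m_1(t)=M(t,\infty)\le M(0,x_0).
$$
The right-hand side tends to zero as $x_0\to\infty$, so $m_1(t)=1$.

Assume now that $\zeta(\infty)<\infty$. We take $s=0$ and $x=1$ in \eqref{HL} and let $x'\to\infty$. This gives
$$
1-m_1(t)\ge M(0,1)-C_1\zeta(\infty)^2/t .
$$
Since $\theta<1$ on $(0,\infty)$, we have $M(0,1)>0$. Hence $m_1(t)<1$ for large $t$. \qed

\subsection{Scaling variables II. Proof of Theorem~\ref{th2}}

Mass is conserved by Theorem~\ref{th1}. Fix $z>0$ and define $x_t$ by $\zeta(x_t)=z\sqrt t$.

\medskip
\noindent\textbf{Step 1. Lower bound.} For $R\ge1$ we have $0\le\zeta(Rx_t)-\zeta(x_t)\le\log R$. By \eqref{tail} and \eqref{HL},
$$
\cT(t,x_t)\ge M(0,x_0)-\frac{C_1}t\big(z\sqrt t+\log R+|\zeta(x_0)|\big)^2-\frac2R .
$$
We let $t\to\infty$, then $R\to\infty$ and $x_0\to0$. This gives $\liminf\cT(t,x_t)\ge1-C_1z^2$.

\medskip
\noindent\textbf{Step 2. Upper bound.} We use \eqref{front} with $p=z/(4C_4\sqrt t)$. By \eqref{tail} and \eqref{P},
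$$
\cT(t,x_t)\le M(0,x_0)+\Big(1-\frac{z^2}{8C_4}+p\,\big(\zeta(x_0)+2C_4E(t)\big)\Big)_++\frac p\gamma .
$$
As $t\to\infty$, both $p$ and $pE(t)$ tend to zero. Letting $x_0\to\infty$ afterwards, we obtain $\limsup\cT(t,x_t)\le(1-z^2/(8C_4))_+$.

\medskip
\noindent\textbf{Step 3. A moment of order slightly above one.} From now on $k\equiv1$, so that $\zeta(x)=\log x$, and $m_2(0)<\infty$. The lower bound in \eqref{mean} follows from Step~1, with $z$ small, and from $m_2(t)\ge x_t\cT(t,x_t)$.

For the upper bound, note that $M(0,x)\le\min(1,2m_2(0)/x)$. Given $p>0$, put $\zeta_1=\log(2m_2(0)/p)$. We claim that Lemma~\ref{wave} applies with $a=0$ and $b=\zeta_1+1/p$. For $\zeta\le\zeta_1$, the barrier exceeds $1$. For $\zeta\ge\zeta_1$, the inequality $\log(1+v)\ge v\log2$ on $[0,1]$ and $\gamma\le1/16$ give
$$
pP(b-\zeta)\ge\frac{p\log2}\gamma\,e^{-\gamma(\zeta-\zeta_1)}>p\,e^{-(\zeta-\zeta_1)}=\frac{2m_2(0)}x .
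$$
This proves the claim.

Fix a large $t$, depending on $m_2(0)$, and choose $p=t^{-1/2}$. Lemma~\ref{wave} and \eqref{P} give
$$
\cT(\tau,x)\le(X/x)^\gamma\qquad\text{for }0\le\tau\le t,\ x>0,\qquad\text{where }X=e^{C\sqrt t}.
$$
With $\nu=\gamma/2$ and $\cT\le1$, it follows that
\begin{equation}\label{mom}
m_{1+\nu}(\tau)=\nu\int_0^\infty x^{\nu-1}\cT(\tau,x)\,dx\le2X^\nu,\qquad0\le\tau\le t .
\end{equation}

\noindent\textbf{Step 4. The second moment.} Let $\psi(y)=y\min(y,R)=Ry-y(R-y)_+$. Since mass is conserved, \eqref{weak} holds for $\psi$. For $y'\le y$ we have
$$
0\le D\psi(y,y')\le2y'\min(y,R),\qquad K(y,y')\le\kappa\,(y')^\nu y^{1-\nu},
$$
the latter because $\nu\le\mu$. Set $G(\tau)=\int\psi\,df_\tau>0$. By \eqref{mom} and Jensen's inequality for the probability measure $y\,f_\tau(dy)$,
$$
G'\le2\kappa\,m_{1+\nu}\int y\min(y,R)^{1-\nu}f_\tau(dy)\le4\kappa X^\nu G^{1-\nu}\quad\text{a.e. on }(0,t).
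$$
Hence $G(t)^\nu\le m_2(0)^\nu+4\kappa\nu tX^\nu$. Letting $R\to\infty$ proves the upper bound in \eqref{mean}. \qed

\begin{remark}\label{rem}\rm
The gap between $c_1$ and $c_2$ cannot be closed in general. The reason is the decomposition into fibres familiar from the diagonal kernel \cite{LNV}.

Let $K$ be an admissible homogeneous kernel which vanishes when the ratio of the two sizes is at least $\sqrt2$. There is a solution $f$ carried by $\{2^j\}$ with $f_0=\delta_1$. Dilating its mass distribution by $\sqrt2$ gives a second solution $f^\sharp$, which does not interact with $f$. Hence $\frac12(f_{t/2}+f^\sharp_{t/2})$ is also a solution of unit mass. If both this solution and $f$ had the same limit profile $F(z)$ in Theorem~\ref{th2}, we would have $F(z)=F(\sqrt2z)$ for almost every $z$. This is incompatible with $F(0^+)=1$ and $F(\infty)=0$.
\end{remark}

\section{Proof of Theorem~\ref{th3}}\label{s5}

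We combine \eqref{HL} with comparison against sandpiles to obtain an improvement of oscillation. This follows the regularity theory for coercive Hamilton--Jacobi equations; see \cite{CS}.

Fix $t\ge1$ and $x_*>0$. Put $M_*=M(t,x_*)$, and $\ell(x)=\zeta(x_*)-\zeta(x)\ge0$ for $x\le x_*$. Let $\varepsilon=1/(40C_4)$ and $\vartheta=\varepsilon/C_1\in(0,1)$. For $0<h\le t/2$, define
$$
\omega(h):=\sup_{x\le x_*}\Big(M(t-h,x)-M_*-\frac{\varepsilon\,\ell(x)^2}h\Big)_+\in[0,1].
$$

\noindent\textbf{Step 1. An improved bound at an earlier time.} Let $4h\le t/2$ and $x\le x_*$. The difference $M(t-4h,x)-M_*$ is at most $C_1\ell^2/(4h)$ by \eqref{HL}. It is also at most $\omega(4h)+\varepsilon\ell^2/(4h)$ by definition. Averaging these bounds with weights $\vartheta$ and $1-\vartheta$, we get
\begin{equation}\label{impr}
M(t-4h,x)\le M_*+(1-\vartheta)\,\omega(4h)+\frac{\varepsilon\ell^2}{2h}.
\end{equation}

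\noindent\textbf{Step 2. A sandpile barrier.} For $\tau\in[t-4h,t]$, set
$$
\phi(\tau,\zeta)=M_*+(1-\vartheta)\,\omega(4h)+q(\tau)\,P\big(\zeta(x_*)+d(\tau)-\zeta\big)^2,
$$
where
$$
\frac1{q(\tau)}=\frac{2h}\varepsilon-5C_4(\tau-t+4h),\qquad d(\tau)=C_4\int_{t-4h}^\tau\eta(s)\,ds .
$$
Then $0<q\le2\varepsilon/(3h)$ and $0\le d\le C_4\log2$. We have $|\partial_\zeta\phi|=2qPP'<2qP$, and $(\log(PP'))'\le2\gamma=\mu/4$. So \eqref{b1} holds. Condition \eqref{b2} holds as well, since
$$
\partial_\tau\phi=5C_4q^2P^2+C_4\eta\,|\partial_\zeta\phi|>C_4|\partial_\zeta\phi|\big(|\partial_\zeta\phi|+\eta\big).
$$
By \eqref{impr} and $P(\ell)>\ell$, we have $M<\phi$ at time $t-4h$ for $x\le x_*$. Lemma~\ref{comp} therefore applies. Using $P(\ell+d)\le\ell+C$ and $(\ell+C)^2\le\frac32\ell^2+3C^2$, we conclude that
\begin{equation}\label{osc}
M(\tau,x)\le M_*+(1-\vartheta)\,\omega(4h)+\frac{\varepsilon\ell^2+C}h,\qquad t-4h\le\tau\le t,\ x\le x_* .
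\end{equation}

\noindent\textbf{Step 3. Iteration.} Taking $\tau=t-h$ in \eqref{osc} gives $\omega(h)\le(1-\vartheta)\omega(4h)+C/h$. With $h_j=4^{-j}t/2$, we deduce
$$
\omega(h_n)\le(1-\vartheta)^n+C\sum_{j=1}^n\frac1{h_j}\le(1-\vartheta)^n+\frac{2C}{h_n}.
$$
Choose $n=\lfloor\log_{16}t\rfloor$, so that $h_n\ge\sqrt t/2$. Then $\omega(h_n)\le Ct^{-\sigma}$, where
$$
\sigma=\min\{1/2,\,-\log_{16}(1-\vartheta)\}.
$$

Finally, we use \eqref{osc} with $\tau=t$, $h=h_{n+1}$ and $x=x_*/4$, for which $\ell\le\log4$. It gives $M(t,x)-M(t,4x)\le Ct^{-\sigma}$. On the other hand,
$$
M(t,x)-M(t,4x)=\int y\,\Big(\theta\Big(\frac y{4x}\Big)-\theta\Big(\frac yx\Big)\Big)f_t(dy)\ge\frac14\int_{[x,2x]}y\,f_t(dy).
$$
Since $x_*$ is arbitrary, the theorem follows. \qed

\appendix
\section{Two inequalities for the cut-off function}

\begin{lemma}\label{elem}
Let $\theta(u)=(1-u)_+^2$ and $\varphi_\nu(u)=u^{1+\nu}\theta(u)$, with $0\le\nu\le1/2$.

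\noindent{\rm(a)} If $0<v\le u$, then $-D\varphi_\nu(u,v)\le24\,v\,\theta(v)\min(u,1)$.

\noindent{\rm(b)} If $u,v>0$, then $-D\varphi_0(u,v)\ge2uv\,(1-u)_+(1-v)_+$.
\end{lemma}

\begin{proof}
(a) The der$\,$ivative $\varphi_\nu'$ is absolutely continuous on $[0,\infty)$, with $|\varphi_\nu'|\le2$ and $\varphi_\nu''\ge-6$. Therefore
$$
-D\varphi_\nu(u,v)=\int_0^v\big(\varphi_\nu'(s)-\varphi_\nu'(u+s)\big)\,ds\le6v\min(u,1).
$$
This proves (a) for $v\le1/2$, where $\theta(v)\ge1/4$. For $v\ge1/2$, we use that $0\le\varphi_\nu\le\varphi_0$ and that $\varphi_0$ is nonincreasing on $[1/3,\infty)$:
$$
-D\varphi_\nu(u,v)\le\varphi_0(u)+\varphi_0(v)\le2v\,\theta(v)\le4v\,\theta(v)\min(u,1).
$$

(b) We have
$$
-D\varphi_0(u,v)=u\big(\theta(u)-\theta(u+v)\big)+v\big(\theta(v)-\theta(u+v)\big)\ge0 ,
$$
so we may assume that $u,v\le1$. The difference $\theta(u)-\theta(u+v)$ equals $v(2-2u-v)$ if $u+v\le1$, and $\theta(u)$ otherwise. In both cases it is at least $v\,\theta(u)$. By symmetry,
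$$
-D\varphi_0(u,v)\ge uv\big(\theta(u)+\theta(v)\big)\ge2uv(1-u)(1-v).\qedhere
$$
\end{proof}

\end{document}
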